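# M-theory on twistor cones of $G_2$ holonomy without codimension six singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularities and gauge algebras of all $G_2$ cones which are built on the twistor space of a compact Einstein self-dual orbifold and have no singularities in codimension six. No toric structure or other symmetry is assumed. The answer consists of four infinite series and two exceptional models, all of which are realized. Such a cone always has a continuous isometry, carries at most two Abelian gauge fields, and never has a gauge factor of type $E$. The exceptional models have nonabelian algebras $su(3)\oplus su(2)$ and $su(2)$, and we construct them from the $E_7$ and $E_6$ ALE spaces.

## 1. Introduction

In M-theory on a space of $G_2$ holonomy, nonabelian gauge fields come from ADE singularities of codimension four, and chiral matter comes from conical points [2, 3]. A large supply of local models is given by the $G_2$ cone $\mathcal C(Y)$ over the twistor space $Y$ of a compact Einstein self-dual (ESD) four-orbifold $M$ of positive scalar curvature [4]. The only smooth choices of $M$ are $S^4$ and $\mathbb{CP}^2$ [5].

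Acharya and Witten [2] studied the cones over the weighted projective planes of [6]. Anguelova and Lazaroiu [1] extended this to orbifolds with a toric hyperkähler cone, giving an algorithm for the singularities and the gauge group. Up to coverings, their class contains every $M$ with a two-torus of isometries [7]. Particular non-toric families appear in [8–11], but we know of no published classification outside the toric case.

Many of these cones also have singularities of codimension six. These support additional five-dimensional sectors, generally interacting, so that the apex is no longer described just by gauge fields and chiral matter [2, 12]. One would like to know which cones are free of them, and which gauge groups those cones produce. The algorithm of [1] tests one toric model at a time. The purpose of this paper is to answer the question for all ESD orbifolds.

Our method is to apply Mori theory to a resolution of $Y$, which carries a contact form with logarithmic poles. The closest earlier results concern smooth contact threefolds [13], singular contact threefolds whose contact bundle is an ordinary line bundle [14], and logarithmic contact pairs [15]. The second of these covers, in essence, the case without horizontal singularities, which contains only three of our models. The recent classification of Fano contact manifolds (see [16]) concerns smooth spaces.

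The contractions studied in [13–15] are those on which the contact bundle is positive. We use those on which it is *negative*, and show that their existence forces a Killing field. Counting Killing fields by Riemann–Roch goes back to [5, 17]; see [22] for related formulae with cone angles.

Section 2 states the results. Sections 3 and 4 construct the resolution and compute its invariants. Section 5 produces a Killing field, and Section 6 derives the classification. Section 7 constructs all the models, Section 8 discusses their physics, and Section 9 concludes. Two calculations needed in Section 5 are given in the appendices.

## 2. Summary of results

Let $M$ be a compact, connected, oriented ESD orbifold of positive scalar curvature. We call $\mathcal C(Y)$ *pure* if it has no singular stratum of codimension six. Equivalently, every local group of $Y$ fixes a nonzero tangent vector.

The singular set of $Y$ is then a disjoint union of smooth curves of two kinds. A *vertical* curve is a twistor fiber carrying an ADE singularity. A *horizontal* curve has local group $\mathbb Z_k$, and we call $k$ its order. With $L$ the contact bundle of $Y$, we write:

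- $\ell=L\cdot C$ for the degree of a horizontal curve $C$;
- $V=L^3$, so that $V/8$ is the volume of $Y$ relative to $\mathbb{CP}^3$;
- $b=b_2(M)$, $r$ for the total rank of the vertical singularities, and $s=b+r$;
- $I$ for the dimension of the isometry group of $M$.

**Theorem 2.1.** *If $\mathcal C(Y)$ is pure, then $I\ge1$, every singular curve is a sphere, and the data of $Y$ are given by a row of the following table. Conversely, every entry of the table is realized.*

| | Range | Horizontal curves $(k;\ell)$ | Vertical | $V$ | $\mathfrak g$ |
|---|---|---|---|---|---|
| I | $k\ge1$, $0\le s<2k$ | $(k;2-\frac sk)$ twice | $A_{s-1}$ | $\frac{8k-2s}{k^2}$ | $su(k)^{2}\oplus u(s)$ |
| II | $k\ge2$, $0\le s\le k+1$; or $(k,s)=(1,2)$ | $(k;2+\frac{4-2s}k)$ | $D_s$ | $\frac{4k+4-2s}{k^2}$ | $su(k)\oplus so(2s)$ |
| III | $k_j\ge2$, $\sum_{j=1}^3\frac1{k_j}>1$ | $(k_1;2),(k_2;2),(k_3;2)$ | none | $4(\sum\frac1{k_j}-1)$ | $\bigoplus su(k_j)$ |
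| IV | $k\ge2$ | $(k;2-\frac1k),(2;4)$ | none | $\frac{4k-1}{k^2}$ | $su(k)\oplus su(2)$ |
| V | | $(3;\frac{10}3),(2;\frac32)$ | none | $\frac{19}{36}$ | $su(3)\oplus su(2)$ |
| VI | | $(2;5)$ | none | $\frac32$ | $su(2)$ |

*One has $b=1$ in row I with $s\ge1$ and in row II with $s=1$. Otherwise $b=0$.*

Curves of order one and the labels $A_{-1},A_0,D_0,D_1$ are to be omitted, while $D_2$ means two $A_1$ curves. The gauge algebra is $\mathfrak g\oplus u(1)$. The theorem lists the singularities, $b_2$ and the volume; we do not claim that these determine the metric.

**Corollary 2.2.** *The cone $\mathcal C(Y)$ has codimension six singularities whenever $b_2(M)\ge2$, or a singularity of type $E_6$, $E_7$ or $E_8$ is present, or $Y$ has more than three singular curves.*

The models of [1], with hyperkähler cone $\mathbb H^n/\!/\!/U(1)^{n-2}$, have $b_2(M)=n-2$. Hence none with $n\ge4$ is pure, including those with a good isometry.

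## 3. The basic set-up

### 3.1 The twistor space and its singular curves

We use the following standard facts [17].

- $Y$ is a projective orbifold with a contact form $\theta\in H^0(\Omega^1_Y\otimes L)$. The bundle $L$ is ample, has degree two on a general twistor fiber, and satisfies $K_Y=-2L$ and $h^0(L)=I$.
- $b_1(M)=0$, and the intersection form of $M$ is definite. Thus $Y$ has no odd rational cohomology and has Euler number $4+2b$.
- Real divisor classes form $\mathbb RL\oplus H^2(M,\mathbb R)$. The antipodal map $\tau$ acts on divisor classes by $+1$ on the first summand and by $-1$ on the second.

A local group $\Gamma_y\subset U(2)$ acts on $T_yY=\mathbb C^2\oplus\Lambda^2\mathbb C^2$. If it fixes a vector, it either lies in $SU(2)$ or is generated by $\mathrm{diag}(1,e^{2\pi i/k})$. These are the vertical and horizontal cases. By the equivariant Darboux theorem, the local models are

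$$\theta=dz+x\,dy-y\,dx,\qquad \Gamma_y\subset SU(2)\text{ acting on }(x,y),$$

$$\theta=dz-x\,dy,\qquad \mathbb Z_k\text{ acting on }(x,y,z)\text{ with weights }(1,0,1).$$

Through Section 6, and in the appendices, the cone is assumed pure.

### 3.2 The logarithmic resolution

Let $\pi:Z\to Y$ be the minimal resolution transverse to each singular curve. We also write $L$ for $\pi^*L$. Let $C_1,\dots,C_t$ be the horizontal curves, with orders $k_j$, degrees $\ell_j>0$ and Euler numbers $\chi_j$.

Over $C_j$ lies a ruled surface $E_j$, whose ruling $f$ has $E_j\cdot f=-k_j$. These surfaces are disjoint from each other and from the divisors over the vertical curves. Put $E=\sum E_j$ and

$$H=L-\sum\frac{E_j}{k_j},\qquad\text{so that}\qquad -K_Z=2H+E=2L+\sum\Big(1-\frac2{k_j}\Big)E_j. \tag{3.1}$$

In the two charts $(u=x^k,\ v=z/x)$ and $(u=z^k,\ v=x/z)$, the horizontal model becomes

$$\theta=x\Big(dv-dy+\frac vk\frac{du}u\Big),\qquad \theta=z\Big(\frac1k\frac{du}u-v\,dy\Big).$$

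In the vertical model, $x\,dy-y\,dx$ extends to the resolution, since it is a contraction of the symplectic form with the Euler field. Hence $H$ is a line bundle, and $\theta$ is a nowhere vanishing section of $\Omega^1_Z(\log E)\otimes H$.

The residue of $\theta$ on $E_j$ vanishes along a section $\sigma$. Thus $H|_{E_j}=\sigma$ and $K_{E_j}=-2\sigma$, and adjunction gives $\sigma^2=\chi_j$. Numerically,

$$L|_{E_j}=\ell_jf,\quad E_j|_{E_j}=k_j(\ell_jf-\sigma),\quad H^2E_j=\chi_j,\quad HE_j^2=k_j(\ell_j-\chi_j)=:e_j\in\mathbb Z. \tag{3.2}$$

### 3.3 Three lemmas

**Lemma 3.1.** *(a) Every curve in $E_j$ meets $\sigma$. (b) An irreducible curve $R$ of negative square in $E_j$ has $H\cdot R\le0$.*

**Proof.** (a) Away from $\sigma$, dividing $\theta$ by its residue splits the sequence
$$0\to\Omega^1_{E_j}\to\Omega^1_Z(\log E)|_{E_j}\to\mathcal O\to0 .$$
Its extension class is the Chern class of the normal bundle. A curve avoiding $\sigma$ therefore has degree zero against $E_j$ and $H$, hence against $L$. It is then a ruling, but rulings meet $\sigma$.

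(b) Such a curve is a section, of class $\sigma-af$. So $0>R^2=2H\cdot R-\chi_j\ge 2H\cdot R-2$. ∎

**Lemma 3.2.** *If $S\subset Z$ is an irreducible surface not contained in $E$, then $-H|_S$ is not big.*

**Proof.** If $S$ lies over a vertical curve, then $H|_S=L|_S$ is nef. Otherwise $\theta|_S\neq0$, since a contact distribution has no integral surfaces. On a log resolution of $(S,S\cap E)$, the form $\theta$ embeds $-H$ into the sheaf of logarithmic one-forms. By the Bogomolov–Sommese theorem [19, Cor. 6.9], such a line bundle has Kodaira dimension at most one. ∎

A *block* is a $\tau$-orbit of horizontal curves, so it consists of one curve or two. We index blocks by $i$, and define $E_i,\ell_i,\chi_i,e_i$ by summing over the block.

**Lemma 3.3.** *(a) No member of $|H|$ contains a component of $E$.*

*(b) A nonzero effective $\tau$-invariant divisor without $\pi$-exceptional components has class*
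$$cL-\sum_i\frac{\beta_i}{k_i}E_i-A .$$
*Here $A\ge0$ lies over the vertical curves, and $c\ge1$ and $0\le\beta_i\le c$ are integers.*

**Proof.** The twistor fiber through a general point $y\in C_j$ is $\mathbb P^1/\mathbb Z_{k_j}$. Its strict transform $R$ meets $E$ transversally over $y$ and $\tau y$, and meets no other exceptional divisor. Hence $L\cdot R=2/k_j$ and $H\cdot R=0$.

These fibers sweep out a real four-dimensional set which is not complex, since a real two-plane in $TM$ is complex for only two points of the twistor fiber. A general $R$ therefore lies in no given divisor. This proves (a).

In (b), the form of the class follows from Section 3.1, with $\beta_i$ the degree on $f$. The degree on $R$ is $2(c-\beta_i)/k_i\ge0$. The degree $2c$ on a general twistor fiber is positive, and it is even because $\tau$ acts freely on that fiber. ∎

## 4. Counting isometries

Put $\chi=\sum\chi_j$ and $e=\sum e_j$.

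**Proposition 4.1.** *One has*

$$I=H^3+2+\frac\chi2=V+2-\sum_j\Big(\frac{\ell_j+\chi_j}{k_j}-\frac{\chi_j}2\Big), \tag{4.1}$$

$$I=10-2s-\frac32\chi-e. \tag{4.2}$$

**Proof.** Invariant local sections of $L$ vanish along the horizontal curves, so $\pi_*H=L$. The higher direct images vanish, because $H$ is $\pi$-nef and the transverse surface singularities are rational. Orbifold Kodaira vanishing then gives $\chi(Z,H)=I$ and $\chi(Z,\mathcal O)=1$.

Adjunction gives $c_2(Z)\cdot E_j=2\chi_j+2e_j$. So $c_1c_2=24$ becomes $c_2(Z)\cdot H=12-\chi-e$, and Riemann–Roch reads
$$I=\tfrac1{12}H(3H+E)(4H+E)+\tfrac1{12}(12-\chi-e)+1=H^3+2+\tfrac\chi2 .$$
By (3.2), $V=H^3+\sum(\ell_j+\chi_j)/k_j$. This proves (4.1).

The bundle $T_Z(-\log E)$ has $c_1=2H$ and $c_2=c_2(Z)-2HE$. Its $c_3$ is the Euler number of $Z\setminus E$, which is $4+2s-\chi$. Since $\theta$ has no zeros, $c_3-c_2H+c_1H^2-H^3=0$. This gives $H^3=8-2s-2\chi-e$, and (4.2) follows. ∎

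**Observation.** The model of [1, §2.1] has $s=4$ and two horizontal spheres with $k=3$, $\ell=2/3$. Formula (4.2) gives $I=10-8-6+8=4$, in agreement with its $U(2)$ symmetry.

Subtracting (4.2) from five times (4.1) removes the constant term:

$$4I-2s=5V+\sum_iQ_i,\qquad Q_i=\Big(k_i-\frac5{k_i}\Big)\ell_i-a_i\chi_i,\qquad a_i=k_i+\frac5{k_i}-4>0. \tag{4.3}$$

**Lemma 4.2.** *If $I\ge1$, every $C_j$ is rational.*

**Proof.** A circle of isometries extends to an algebraic $\mathbb C^*$ action on $Y$. This action preserves $C_j$, and fixes it pointwise if the genus is positive. At a fixed point the tangent weights have the form $(\alpha,\beta,\alpha+\beta)$, so at most one of them vanishes. Hence $C_j$ would be a component of the fixed set. By the localization theorem [23], the fixed set has no odd rational cohomology, since $Y$ has none. ∎

## 5. Existence of a Killing field

**Proposition 5.1.** *If $H$ is not nef, then $Z$ contains a smooth $\mathbb P^1$-bundle $F\not\subset E$ whose ruling $T$ satisfies*
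$$F\cdot T=K_Z\cdot T=-1,\qquad H\cdot T=-h<0,\qquad E\cdot T=2h+1,\qquad L\cdot T>0 .$$

**Proof.** By (3.1), the pair $(Z,\sum(1-2/k_j)E_j)$ is log terminal, with nef and big anticanonical class. Its cone of curves is therefore spanned by finitely many irreducible curves [18]. Choose an extremal one, $R$, with $H\cdot R<0$.

Curves contracted by $\pi$ have nonnegative $H$-degree, so $L\cdot R>0$. Also $E_j\cdot R\ge0$ for every $j$: if $R\subset E_j$, then $E_j\cdot R=k_j(L-H)\cdot R>0$. Thus $K_Z\cdot R<0$ by (3.1).

By Mori's classification for smooth threefolds [18], the contraction of $R$ does one of three things:

1. It maps some surface to a point.
2. It is a conic bundle over a smooth surface.
3. It is the inverse of the blow-up of a smooth curve in a smooth threefold.

In the first case $-H$ is ample on that surface. The surface is not one of the $E_j$, because $H\cdot f=1$, so Lemma 3.2 excludes it. The second case is excluded in Appendix B. The third gives the statement. ∎

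**Theorem 5.2.** *Every pure cone has $I\ge1$, and all its singular curves are rational.*

**Proof.** If $H$ is nef, then $H^3\ge0$ and $\chi=H^2E\ge0$, so $I\ge2$ by (4.1). Otherwise Appendix A evaluates the right side of (4.3) on the surface $F$ and shows that it is positive. Now apply Lemma 4.2. ∎

## 6. The classification

### 6.1 No horizontal curves

Here $Z$ is a smooth contact threefold with $-K_Z=2H$ nef and big. By Ye's theorem [13, Thm 1.6], it is $\mathbb P^3$ or $\mathbb P(T_S)$ for a smooth surface $S$.

In the second case $S$ is rational and $T_S$ is nef, so $S$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. For the last surface, $H$ contracts two disjoint divisors to curves of $A_1$ singularities. These are the three entries with $k=1$.

### 6.2 The case $t\ge1$ with $H$ nef

Formula (4.1) gives $I=H^3+2+t$. On the other hand, Killing fields of $M$ restrict to Killing fields of the sphere $C_1$, and the latter span at most three dimensions.

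A field vanishing on $C_1$ vanishes on its image $\Sigma\subset M$, and is determined by its constant angular velocity about $\Sigma$. This velocity changes sign under $\tau$. Hence $I\le4$, and $I\le3$ if some $C_j$ is $\tau$-invariant. It follows that $H^3=0$, and (4.2) leaves two cases:

(i) $t=2$, the curves are exchanged by $\tau$, $I=4$ and $e_j=-s$;

(ii) $t=1$, $I=3$ and $e_1=4-2s$.

This gives $\ell$ and $V$ in rows I and II, and the upper bounds on $s$ express $\ell>0$. In both cases $SU(2)$ acts on $M$, transitively on $C_1$. The surface $\Sigma$ is $S^2$ in (i) and $\mathbb{RP}^2$ in (ii). It remains to find $b$ and the vertical singularities.

Suppose first that the general orbit has dimension two. The metric is then locally a warped product with round two-sphere fibers. Reflections of the fibers exchange the two halves of the Weyl tensor, so both vanish. Thus $M=S^4/\Gamma$, with $\Gamma$ in the centralizer $O(2)$ of $SO(3)\subset SO(5)$. Cyclic groups give row I with $s=0$, and dihedral groups give row II with $s=2$.

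Otherwise $M/SU(2)$ is an interval with $\Sigma$ at one end. Since $M$ is oriented, the other end is a point, $S^2$ or $\mathbb{RP}^2$. A vertical singularity can occur only if this end is a point, and its local group is then isomorphic to the principal isotropy group $\Gamma$.

In case (i), $\Gamma$ is cyclic. The other end is not $\mathbb{RP}^2$, because the argument above shows that a group preserving such a surface has dimension at most three. It is not $S^2$, because $M$ would then be a sphere bundle over $S^2$, with indefinite intersection form. So it is a point, $b=1$, and the type is $A_{s-1}$.

In case (ii), the Euler number $2+b$ of $M$ shows that the ends $\mathbb{RP}^2$ and $S^2$ give $s=b=0$ and $s=b=1$. A point gives $b=0$. The group $\Gamma$ meets both components of the stabilizer $Pin(2)$ of a point of $\Sigma$, since the identity component is transitive on the normal circle. So $\Gamma$ is binary dihedral, allowing $\mathbb Z_4$, and the type is $D_s$ with $s\ge3$.

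### 6.3 The case where $H$ is not nef

Let $F$ and $T$ be as in Proposition 5.1. By Theorem 5.2, $|H|$ is nonempty.

*The divisor $F$ is $\tau$-invariant.* Every member of $|H|$ contains the reduced divisor $D=F\cup\tau F$. Since $H$ has degree two on twistor fibers, Lemma 3.3 shows that the member is $D+A$, with $A$ over the vertical curves. An exceptional divisor is determined by its class, so $I=1$.

Suppose $F\ne\tau F$. Since $D\cdot f=H\cdot f=1$ is odd, no $C_j$ is $\tau$-invariant. Then (4.2) makes $I$ even, a contradiction. So $D=F$, and $-h=-1+A\cdot T$ gives $h=1$ and $A\cdot T=0$.

*There is no vertical curve.* If $\pi(F)$ contained one, $F\cap A$ would be a nonempty union of rulings. This is impossible, since rulings meet $E$ and $A$ does not. If $\pi(F)$ did not contain it, they would meet in at least two points exchanged by $\tau$. Then $F$ would contain $\pi$-exceptional curves over both points. But a $\mathbb P^1$-bundle has at most one negative curve. Thus $r=0$ and $F\in|H|$.

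*The numerical data.* The divisor $\Delta_j=E_j|_F$ has class $\sigma$ on $E_j$, so its components are rational. Its degree $d_j$ on $T$ is positive, since otherwise it would consist of rulings and meet another component of $E$. Hence $F$ is rational and $\sum d_j=3$.

Choose a rational class $N$ on $F$ with $N^2=0$ and $N\cdot T=1$, and write
$$H|_F=-N+\eta T,\qquad \Delta_j=d_jN+\delta_jT .$$
Adjunction, $-2N-2T=-(H+E)|_F$, gives $\eta+\sum\delta_j=2$. The relation $H\cdot\Delta_j=H^2E_j=2$ gives $\delta_j=\eta d_j-2$. Therefore
$$\eta=\frac{t+1}2,\qquad e_j=\Delta_j^2=d_j\big((t+1)d_j-4\big).$$

The partitions $(1,1,1)$, $(1,2)$ and $(3)$ give $(e_j)=(0,0,0)$, $(-1,4)$ and $(6)$. In each case (4.2) gives $b=0$.

Finally, $L\cdot T=\sum d_j/k_j-1$ is positive. For $(1,1,1)$ this is row III. For $(1,2)$ it forces $k_2=2$ or $(k_1,k_2)=(2,3)$, which are rows IV and V. For $(3)$ it forces $k_1=2$, which is row VI. The values of $V$ follow from (4.1). This proves the first half of Theorem 2.1.

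## 7. Examples

### 7.1 The four series

These come from known metrics. They are pure because each local group of $M$ either fixes a vector or acts trivially on the twistor fiber.

*Row I.* For $s=0$, divide $S^4$ by a rotation of order $k$ in one plane. For coprime $k,s$ with $0<s<2k$, use the $U(2)$-invariant metric on $W\mathbb{CP}^2_{s,k,k}$ [2, 6]. Dividing by a subgroup of order $d$ of its effectively acting central circle gives $(dk,ds)$.

*Row II.* For $s=0$, use Hitchin's $SO(3)$-invariant metric on $S^4$ with cone angle $2\pi/k$ along $\mathbb{RP}^2$ [9]. For $s=1$, pull back his metric of angle $\pi/k$ to the branched double cover $\mathbb{CP}^2$. The case $s=2$ is the dihedral quotient of Section 6.2.

For $s\ge3$, start from row I with parameters $(k,2s-4)$. Its biaxial metric has an involution which extends the cyclic group at the fixed point to a binary dihedral group and acts freely elsewhere. Take the quotient; compare [8].

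*Rows III and IV.* Row III is $S^4/\Gamma$, with $\Gamma\subset SO(3)$ finite and noncyclic. Row IV is the quotient of $W\mathbb{CP}^2_{1,k,k}$ by complex conjugation. In both cases some noncyclic local group of $M$ fixes a vector, which excludes rows I and II. The orders and the volume then identify the row.

### 7.2 The two exceptional models

Let $p=2$ or $3$, and let $\Gamma\subset SU(2)$ be the group of type $E_6$ or $E_7$ respectively. Its Dynkin diagram has arms of lengths $1,2,p$ attached to a central node $0$. Let $1$ be the node of the third arm next to the center. Removing it leaves $A_4+A_{p-1}$, with root lattice $\Lambda'$. Write $\Lambda\subset P$ for the full root and weight lattices.

The fundamental weight $\omega=\sum c_m\alpha_m$ of node $1$ has
$$c_1=\frac{5p}{5-p},\qquad c_0=\frac{6p}{5-p}.$$

The torsion of $P/\Lambda'$ embeds both in $P/\Lambda$, of order $5-p$, and in the discriminant group of $\Lambda'$, of order $5p$. These orders are coprime, so $P/\Lambda'=\mathbb Z\varpi$. The value of $c_1$ gives $\omega=5p\,\varpi$. The class $\varpi$ generates the discriminant group $\mathbb Z_5\times\mathbb Z_p$. It also maps to a generator $\varepsilon$ of $P/\Lambda=\mathrm{Hom}(\Gamma,\mathbb C^*)$.

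**The complex manifold.** Kronheimer obtains the ALE spaces of $\Gamma$ as hyperkähler quotients of a vector space by a group with character lattice $P$. Let $X_0$ be the quotient at level zero by the kernel of $\omega$. This is the eight-dimensional cone used for unfolding in [2]; related quotients appear in [11].

We use the standard algebraic description of Kronheimer's family [20]. Restrict the complex moment map to the values $\zeta\omega$, $\zeta\in\mathbb C$, and let $\mathcal S^\pm$ be the quotients by the full group with stability $\pm\omega$. Then:

- $\mathcal S^\pm$ is obtained from a simultaneous resolution, with Picard group $P$, by contracting the curves of $\Lambda'$ in every fiber. It has two singular curves, of transverse types $A_4$ and $A_{p-1}$, and class group $P/\Lambda'$.
- The fiber $\zeta=0$ is the partial resolution of $\mathbb C^2/\Gamma$ with one exceptional curve $R_1$. The two threefolds agree away from these curves.
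- $X_0\setminus\{0\}$ is the union of the $\mathbb C^*$-bundles of $\omega$ over $\mathcal S^\pm$.

Replace $\omega$ by its root $\varpi$ in these bundles. This gives a cover $X=X^+\cup X^-$ of $X_0\setminus\{0\}$ of degree $5p$, branched only in complex codimension two. It is smooth, because $\varpi$ generates both local class groups. The $Sp(1)$ action lifts to $X$, and the quaternion $\mathbf j$ exchanges $X^\pm$.

**The local groups.** Over $(\mathbb C^2\setminus0)/\Gamma$, the space $X$ is $((\mathbb C^2\setminus0)\times\mathbb C^*)/\Gamma$, where $\Gamma$ acts on $\mathbb C^*$ through $\varepsilon$. Complex rescaling acts on the first factor only. Since $-1$ acts trivially on $\mathcal S^\pm$ and $\varepsilon(-1)=1$, the action on $X$ factors through $\mathbb T=\mathbb C^*/\{\pm1\}$.

Put $Y=X/\mathbb T$. It suffices to find the stabilizers on $X^+$.

1. They are trivial for $\zeta\ne0$, because $\zeta$ has weight one.
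2. Over $(\mathbb C^2\setminus0)/\Gamma$, they are the stabilizers on $\mathbb P^1$ of $\Gamma'=\ker\varepsilon/\{\pm1\}$. This group is $\mathbb Z_2^2$ for $p=2$ and tetrahedral for $p=3$.
3. They are trivial over $R_1$ away from its two singular points, because $\mathbb T$ acts on $R_1$ with weight one.
4. On the minimal resolution, $\omega$ is equivariantly the rational divisor $-\sum c_mR_m$. The central curve is fixed, with normal weight one. At the other end of $R_1$, the normal weights of $R_1$ and of the next curve $R_2$ are $2$ and $-1$. So the weights of $\omega$ at the $A_4$ and $A_{p-1}$ points are, up to sign, $c_0$ and $2c_1-c_2=c_0+1$.
5. The fibers of $X^+$ at these two points cover those of $\omega$ with degrees $p$ and $5$. The stabilizers thus have orders $c_0/p$ and $(c_0+1)/5$. These are $2,1$ for $p=2$ and $3,2$ for $p=3$.

**The metric.** Away from the branch locus, $X$ carries the hyperkähler quotient metric. The holomorphic symplectic form extends across this locus by Hartogs' theorem, and stays nondegenerate since its square cannot vanish only in codimension two. So $Y$ is a Fano contact orbifold.

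The squared norm descends to a continuous potential on $X$. It defines a continuous metric on $L$ whose curvature is Kähler–Einstein off an analytic subset. Monge–Ampère measures of bounded potentials put no mass on such a subset, so this is a weak Kähler–Einstein metric.

By Li and Tian [21, Thm 1], a weak Kähler–Einstein metric on a log terminal Fano variety is a smooth orbifold metric wherever the singularities are quotient singularities. Hence $X$ is a smooth hyperkähler cone with its apex removed, and $Y$ is the twistor space of the ESD orbifold $X/\mathbb H^*$ [17].

**Identification.** The local groups have order at most three and act faithfully on $L$. An involution therefore has determinant $-1$ on the contact plane, and so fixes a vector.

Order three occurs only for $p=3$. It occurs over the image of the lines in $\mathbb C^2$ with stabilizer $\mathbb Z_6$, and over the $A_4$ point. The closure of that image meets the arm of length two, so it passes through the $A_4$ point. No singular point is isolated, and the cone is pure.

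By item 2, there is one singular curve for $p=2$, of order two. For $p=3$ there are two, of orders two and three.

The surface $\zeta=0$ contains a family of disjoint curves $\mathbb P^1/\Gamma'$, of $L$-degree $2/|\Gamma'|$. Each meets $E$ in three points, of orders $(2,2,2)$ or $(2,3,3)$, so it has $H$-degree $-1$. Thus Section 6.3 applies, with $F=\{\zeta=0\}$. These curves have square zero on $F$, and $H\cdot N=\eta>0$, so they are the rulings. We obtain row VI for $p=2$ and row V for $p=3$. This completes the proof of Theorem 2.1. ∎

### 7.3 Codimension six loci of the toric cones

The local groups at the loci required by Corollary 2.2 have a closed form for the models of [1]. In the notation of that paper, let a vertex $A$ lie on the edge $e$ and the diagonal $D_j$. The group $\Gamma_A$ is $\mathbb Z^n$ modulo the rows of $Q_e$, the vector $(1,\dots,1)$ and the $j$-th basis vector. Dividing first by the rows of $Q_e$ gives
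$$\Gamma_A\cong\mathbb Z^2/\langle\nu_e,\nu_j\rangle .$$

**Observation.** It was expected in [1] that $\Gamma_A$ is always cyclic. For the generators $(3,0),(0,1),(1,1),(2,1)$, the projectivising circle acts effectively, and the vertices on $D_1$ have $\Gamma_A=\mathbb Z_3\times\mathbb Z_3$.

## 8. Physical interpretation

We use the usual dictionary [2, 3]. A horizontal sphere of order $k$ contributes $su(k)$, and a vertical sphere contributes its ADE algebra. Since all singular curves are spheres, there is no outer monodromy. The three-form contributes $b_2(Y)=b+1$ Abelian factors. This gives the last column of the table.

In particular, a pure twistor cone can carry $su(5)$ alone as its nonabelian algebra, in row II. It can carry $so(10)$ only together with some $su(k)$, $k\ge4$, and it cannot carry $e_6$.

Anomaly inflow [3] suggests spectra for the exceptional models. Normalize the charge $q$ by the class $L$, and give the fundamental representation index one. The fermions at the apex should then satisfy $\sum q^3=V$ and, for each nonabelian factor, $\sum q\cdot\mathrm{index}=\ell$. These conditions are met by

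$$\text{VI}:\ \ \mathbf 4_{1/2}\oplus\mathbf 1_1,\qquad\qquad \text{V}:\ \ (\mathbf 6,\mathbf 2)_{1/6}\oplus(\overline{\mathbf 6},\mathbf 1)_{1/3}\oplus(\mathbf 1,\mathbf 2)_{1/2}.$$

These are the positive parts of gradings of $\mathfrak g_2$ and $\mathfrak f_4$, which suggests that the two cones unfold these non-simply-laced algebras. The match is a consistency check only; it does not derive the spectrum.

## 9. Conclusions

We have found the singularities and gauge algebras of all twistor $G_2$ cones without codimension six singularities, with no assumption of symmetry. Only row I and one model of row II are toric. The rest of row II has isometry algebra $su(2)$, and rows III–VI have a single Killing field, so they lie outside the scope of [1, 7]. Every twistor cone whose data are not in the table contains a codimension six locus. It remains to derive the matter content of the two exceptional cones.

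## Appendix A. The estimate on the ruled surface

Let $F,T,h$ be as in Proposition 5.1. We prove that $5V+\sum Q_i>0$. The sums run over blocks, and no curve is assumed rational.

### A.1 Intersection numbers

Choose $N$ on $F$ with $N^2=0$ and $N\cdot T=1$. Write $L|_F=\lambda N+\mu T$, $\Delta_i=E_i|_F$ and $d_i=\Delta_i\cdot T$. From (3.1),

$$2\lambda+\sum d_i\Big(1-\frac2{k_i}\Big)=1,\qquad \sum d_i=2h+1,\qquad \sum\frac{d_i}{k_i}=\lambda+h . \tag{A.1}$$

In particular $0<\lambda\le\frac12$.

The surface $F$ meets $E$ and is not contained in it, so it is not $\pi$-exceptional. Apply Lemma 3.3(b) to $D=F\cup\tau F$, which has $\nu=1$ or $2$ components. Since $L$ and $E_i$ are $\tau$-invariant, (3.2) gives

$$2\nu\lambda\mu=cV,\qquad \nu\,L\cdot\Delta_i=\beta_i\ell_i,\qquad \nu\,\Delta_i^2=k_i\big(\beta_i(2\ell_i-\chi_i)-c\ell_i\big). \tag{A.2}$$

Hence $\mu>0$ and $\Delta_i\neq0$. The $\Delta_i$ are disjoint, and one of them meets every ruling, so all $d_i>0$. Write $\Delta_i=d_i(N+\kappa_iT)$.

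Suppose $F$ has a negative section $N_0=N-\epsilon T$, $\epsilon>0$. Write $-H|_F=hN_0+xT$. Lemma 3.2 gives $x\le0$, so

$$H\cdot N_0\ge2h\epsilon>0. \tag{A.3}$$

The curve $N_0$ occurs in $E|_F$ with multiplicity at most one. Otherwise $E$ and $F$ would be tangent along it, so it would have negative square in $E$, contradicting Lemma 3.1(b) and (A.3).

Every other irreducible curve dominating the base of $F$ has class $d(N+\kappa T)$ with $\kappa\ge\epsilon$. If $F$ has no negative section, all effective divisors have nonnegative square. This leaves two cases.

*Regular case.* All $\kappa_i\ge0$. Put $m=\mu$.

*Special case.* One block has $d_1=1$ and $\Delta_1\supset N_0$. Other blocks exist, since $\sum d_i\ge3$, and they are disjoint from $\Delta_1$. So $\Delta_1=N_0$, and the others have $\kappa=\epsilon$. Two such divisors would meet, so there is just one, with $d_2=2h$. Put $m=L\cdot N_0=\mu-\lambda\epsilon$. By (A.3),

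$$m=H\cdot N_0-\frac{2\epsilon}{k_1}\ \ge\ \frac{2\epsilon(hk_1-1)}{k_1}>0. \tag{A.4}$$

In both cases $L\cdot\Delta_i>0$. Hence $\beta_i\ge1$, and $w_i=c/\beta_i\ge1$.

### A.2 Reduction to an elementary inequality

Define
$$g_i=w_i\Big(a_i(w_i-1)+4-\frac{10}{k_i}\Big).$$
Solving (A.2) for $V,\ell_i,\chi_i$ gives

$$\frac c\nu\,5V=10\lambda\mu\ge10\lambda m,\qquad \frac c\nu\,Q_i=g_i\,L\cdot\Delta_i+\frac{a_iw_i}{k_i}\Delta_i^2 .$$

For $k_i\ge3$ we have $g_i>0$. For $k_i=2$ we have $a_i=\frac12$ and $g_i=\frac12w_i(w_i-3)\ge-w_i$. Using $\lambda\le\frac12$, we find in the regular case
$$\frac c\nu Q_i=d_i\Big[mg_i+\kappa_i\Big(\lambda g_i+\frac{2a_id_iw_i}{k_i}\Big)\Big]\ge md_ig_i .$$

In the special case, $d_2\ge2$ and (A.4) give
$$\frac c\nu Q_2=d_2\Big[mg_2+\epsilon\Big(2\lambda g_2+\frac{2a_2d_2w_2}{k_2}\Big)\Big]\ge md_2g_2,\qquad \frac c\nu Q_1\ge m\Big(g_1-\frac{a_1w_1}{hk_1-1}\Big).$$

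Set $\Phi_i=g_i-5+10/k_i$. For the special block $i=1$, subtract also $a_1w_1/(hk_1-1)$. By (A.1),

$$\frac c\nu\Big(5V+\sum Q_i\Big)\ \ge\ m\Big(5+\sum d_i\Phi_i\Big). \tag{A.5}$$

The following lower bounds for $\Phi_i$ hold when $w_i\ge1$:

| | $k_i\ge3$ | $k_i=2$ |
|---|---|---|
| Ordinary block | $-1$ | $\max(-9/8,\,-2/w_i)$ |
| Special block | $-2$ | $-2$ if $h=1$; $-25/18$ if $h\ge2$ |

For $k\ge3$, one has $a/(k-1)\le\min(1,4-10/k)$, so $\Phi$ increases with $w$ and it suffices to put $w=1$. For $k=2$, the constant bounds are minima of quadratics, and $\frac12w(w-3)\ge-2/w$ is equivalent to $(w-2)^2(w+1)\ge0$.

### A.3 Positivity

If $h=1$, then $\sum d_i=3$, so $5+\sum d_i\Phi_i\ge5-2-\frac94>0$.

Let $h\ge2$. Since $D\cdot T\ge-1$ and $A\cdot T\ge0$, we have
$$\sum\frac{d_i\beta_i}{k_i}\le1+c\lambda .$$
With $\beta_i\ge1$ and (A.1), this gives $(c-1)\lambda\ge h-1\ge1$, so $1/c\le\lambda/(1+\lambda)$. Dividing the same inequality by $c$,
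$$\sum_{k_i=2}\frac{2d_i}{w_i}\le4\lambda+\frac{4\lambda}{1+\lambda}.$$

Put $n_3=\sum_{k_i\ge3}d_i$. By (A.1), $2\lambda\le1-n_3/3$. So $n_3=0,1,2$, with $\lambda\le\frac12,\frac13,\frac16$ respectively. The bounds for ordinary blocks then give
$$5+\sum d_i\Phi_i\ \ge\ 5-n_3-4\lambda-\frac{4\lambda}{1+\lambda}\ \ge\ \frac53 .$$
A special block lowers this bound by at most $\frac{25}{18}<\frac53$. Thus (A.5) is positive in all cases. ∎

## Appendix B. Exclusion of conic bundles

Suppose that $\varphi:Z\to S$ is an extremal conic bundle whose general fiber $T$ has $H\cdot T=-h<0$. Then $E\cdot T=2h+2$. Also $I=0$, since the fibers cover $Z$.

Each $E_j$ dominates $S$, for otherwise it would contain whole fibers and meet a component which does. So $S$ is uniruled, and hence rational because $H^1(Z,\mathcal O)=0$. Its Picard number is at most that of $E_j$, which is two. Since $Z$ has Picard number $1+s+t$, we get $s+t\le2$.

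*Two blocks.* Then $s=0$, every divisor class is $\tau$-invariant, and $S$ is ruled over $\mathbb P^1$. Let $D$ be a general fiber of $Z\to\mathbb P^1$. Lemma 3.3(b), applied to $D+\tau D$, gives $D=cL-\sum\beta_jE_j/k_j$ with $0\le\beta_j\le c$.

On $E_j$ this class is $\beta_j\sigma+(c-\beta_j)\ell_jf$, so
$$0=D^2E_j=\beta_j\big(D\cdot\sigma+(c-\beta_j)\ell_j\big).$$
If $\beta_j>0$, then $D\cdot\sigma=0$, and $D\cap E_j$ is a curve avoiding $\sigma$. This contradicts Lemma 3.1(a). Hence $D=cL$, which contradicts $D^3=0$.

*One block.* Let $k$ and $\ell$ be its order and total degree. With $I=0$, Proposition 4.1 reads
$$U:=k\ell-\Big(k-\frac32\Big)\chi=10-2s,\qquad V+2=\frac\ell k-\Big(\frac12-\frac1k\Big)\chi=\frac U{k^2}-\frac{(k-1)(k-3)}{2k^2}\chi .$$

For $k\ge3$ this gives $V+2\le U/9<2$, which is impossible. Indeed, the bound follows from the last expression when $\chi\ge0$, and by comparing the coefficients of $\ell$ and $\chi$ when $\chi<0$.

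So $k=2$, and
$$4V=2-2s+\frac\chi2,\qquad H^3=-2-\frac\chi2,\qquad LH^2=-2,\qquad L^2H=V,\qquad L\cdot T=1 .$$
The class $H+hL$ is pulled back from $S$, so its cube vanishes:
$$Vh^2(h+3)=6h+2+\frac\chi2 .$$

If $s=1$, then $t=1$, and $V>0$ forces $\chi=2$. The equation becomes $h^2(h+3)=24h+12$, which has no positive integer solution.

If $s=0$, then $4V$ is a positive integer and $4V(h-1)(h+2)^2=24h$. The only solution is $h=2$, $4V=3$. Then $\chi=2$, $t=1$, $\ell=11/2$ and $S=\mathbb P^2$.

The line bundle $H+2L=3H+E$ is a pullback and has degree one on $f$, so it is $\varphi^*\mathcal O(1)$. Its square on $E$ is therefore $E\cdot T=6$. But (3.2) gives $(\sigma+11f)^2=24$. This contradiction completes the proof. ∎
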